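\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\lac{\lambda_{\mathrm c}}
\newcommand\las{\lambda^*}
\newcommand\bp{\beta^+}
\newcommand\ca{\mathcal A}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cG{\mathcal G}
\newcommand\ev{\mathcal E}
\renewcommand\Pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Po{\operatorname{Po}}
\newcommand\cut[1]{\|#1\|_{\square}}

\begin{document}
\title{The $k$-core for arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random graph on $n$ vertices with independent edges and arbitrary edge probabilities. We show that its $k$-core is described by a multi-type branching process whenever each set $S$ of at most $\log n$ vertices spans $o(|S|)$ edges in expectation. The scale $\log n$ is best possible. In particular, the Pittel--Spencer--Wormald formula for the size of the $k$-core holds in the percolated hypercube. For graphs converging to an integrable kernel we obtain a necessary and sufficient condition for the branching process formula. As a case study, we consider percolation with mean degree $\la$ on arbitrary regular graphs of growing degree. For $k\ge3$ the formula holds for all such graphs if $\la$ is below the $k$-core threshold or above the $(k-1)$-orientability threshold, and it can fail at every $\la$ in between.
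\end{abstract}

\section{Introduction}

Repeatedly deleting vertices of degree less than $k$ from a graph $G$ leaves its \emph{$k$-core} $C_k(G)$, a notion due to Bollob\'as~\cite{Bol}. We write $c_k(G)$ for its number of vertices. Let $\bp(\la)$ be the probability that the root of a Poisson Galton--Watson tree with mean $\la$ lies in an infinite $k$-regular subtree. For $k\ge3$ this function jumps from zero at a point $\lac$, and is continuous elsewhere. Pittel, Spencer and Wormald~\cite{PSW} proved that for $\la\ne\lac$ the graph $G=G(n,\la/n)$ satisfies
\begin{equation}\label{psw}
 c_k(G)=\bp(\la)n+o_p(n).
\end{equation}

Riordan~\cite{R} proved \eqref{psw} directly from the branching process, and extended it to the inhomogeneous model of Bollob\'as, Janson and Riordan~\cite{BJR}, in which the edge probabilities come from a kernel $\ka$. His theorem has two extra hypotheses: a continuity condition on $\bp$ at $\ka$, and a condition on the number of short paths. Bayraktar, Chakraborty and Zhang~\cite{BCZ} treated edge probabilities that are uniformly $O(1/n)$ and converge, after scaling, in the cut metric. Recently Dhara, Pandey and Schulman~\cite{DPS} showed that formulae of this kind are equivalent to an almost-locality condition on the deletion process. They report that a companion paper, which we have not seen, verifies that condition for inhomogeneous models.

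The lower bounds in \cite{R,BCZ} come from comparison with a model having finitely many types. No such model is available for a random subgraph of the hypercube, for instance. (For the $2$-core of the hypercube near its threshold, see Anastos~\cite{An}.) On the other hand, the branching process can be defined for any matrix $P$ of edge probabilities, by making each vertex its own type. When does it give the right answer?

Our main result, Theorem~\ref{main}, says that it does so, up to an arbitrarily small perturbation of its fixed point equation, provided that sets of at most $\log n$ vertices have small expected average degree. No limit object, degree bound or global expansion is assumed, and the conclusion holds for each individual vertex. It follows that \eqref{psw} holds for percolation on the hypercube, and on every regular graph whose degree is much larger than $\log n$.

For kernels, we extend the results of \cite{R,BCZ} to all sequences converging in the cut metric to an integrable kernel. The path condition is not needed. The continuity condition is necessary as well as sufficient in this setting, and it is equivalent to continuity along all increasing sequences, as Riordan suggested it might be.

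One would like to assume only that the edge probabilities tend to zero. The resulting statement is false, even for regular graphs, and we show that $\log n$ cannot be replaced by any $o(\log n)$. We also find the range of $\la$ for which regular graphs need no hypothesis at all. If $\las$ is the $(k-1)$-orientability threshold of $G(n,\la/n)$, then \eqref{psw} holds for all regular graphs of growing degree when $\la<\lac$ or $\la>\las$, and fails for some when $\lac\le\la<\las$. We do not decide the single value $\la=\las$.

Here is an outline of the main proof. From \cite{R} we take the idea of a local event that forces the root of the tree to be \emph{robustly} supported by descendants with the same property, except with doubly exponentially small probability. We construct such an event in a different way, which needs no continuity and is uniform in the matrix. We then regard the places in the graph where robustness fails as the seeds of an infection, which spreads only where two infected branches meet. As in Aizenman and Lebowitz~\cite{AL}, a large outbreak contains one of size about $\log n$. On that scale the graph is nearly a tree, and a first moment calculation applies. The same argument, with the roles of survival and deletion exchanged, gives the upper bound.

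Section~\ref{sec_diffuse} contains the main theorem, Section~\ref{sec_kernel} deals with kernels, and Section~\ref{sec_fail} with the limits of the branching process description.

\section{The diffuse case}\label{sec_diffuse}

Fix $k\ge2$, and put $\Psi(x)=\Pr(\Po(x)\ge k-1)$ and $\Psi^+(x)=\Pr(\Po(x)\ge k)$. Both functions are strictly increasing and $1$-Lipschitz, and $\Psi^+(x)\le\Psi(x)\le x$. For $k\ge3$ we also have $\Psi(x)\le x^2/2$. Functions and inequalities are applied to vectors coordinatewise.

Given a non-negative $n\times n$ matrix $P=(p_{ij})$, let $X_P(v)$ be the branching process that starts with a particle of type $v$, and in which a particle of type $i$ has $\Po(p_{ij})$ children of type $j$, independently for each $j$. For real $\tau$ and $b\in[0,1]^n$ let
\[
 F_\tau(b)=\min\bigl\{1,(\Psi(Pb)+\tau)_+\bigr\}.
\]
The iterates of $F_\tau$ from the all-ones vector decrease to a fixed point $b(\tau)$, which dominates every $b$ with $b\le F_\tau(b)$. Set
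\[
 \bp_v(P,\tau)=\Psi^+\bigl((Pb(\tau))_v\bigr),\qquad \bp(P,\tau)=\frac1n\sum_v\bp_v(P,\tau).
\]
We omit $\tau$ when it is zero. Thus $\bp_v(P)$ is the probability that the root of $X_P(v)$ lies in an infinite $k$-regular subtree. The $1\times1$ matrix $(\la)$ gives $\bp(\la)$, and in that case we write $\beta(\la)$ for $b(0)$.

Suppose now that $P$ is symmetric, with zero diagonal and entries in $[0,1]$. Let $G=G(P)$ be the graph on $[n]$ containing each edge $ij$ independently with probability $p_{ij}$. Write $P(S)=\sum_{i,j\in S}p_{ij}$, and call $P$ \emph{$\sigma$-diffuse} if
\[
 P(S)\le\sigma|S|\quad\text{whenever }|S|\le\log n.
\]
We always take $n\ge8$, so this implies $p_{ij}\le\sigma$ for all $i,j$.

\begin{theorem}\label{main}
For every $k\ge2$ and $\eps>0$ there is a $\sigma>0$ with the following property. If $n\ge1/\sigma$ and $P$ is $\sigma$-diffuse, then every vertex $v$ satisfies
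\[
 \bp_v(P,-\eps)-\eps\le\Pr\bigl(v\in C_k(G)\bigr)\le\bp_v(P,\eps)+\eps,
\]
and with probability at least $1-\eps$,
\[
 \bp(P,-\eps)-\eps\le c_k(G)/n\le\bp(P,\eps)+\eps.
\]
\end{theorem}

Some perturbation is unavoidable, because $\bp$ has jumps. Corollary~\ref{scale} below replaces it by a rescaling of $P$ when $k\ge3$ and the expected degrees are bounded.

The proof uses three lemmas. In all of them, $Q=(q_{ij})$ is a matrix, not necessarily symmetric, with $0\le q_{ij}\le p_{ij}$ and with row sums $d_i\le\Delta$, where $\Delta\ge1$. We write $X(i)$ for $X_Q(i)$. All trees are rooted, locally finite, and carry types in $[n]$. A particle has a property if the tree formed by it and its descendants does.

A \emph{rule} declares a particle \emph{on} or \emph{off} according to its type, its number of children, and the number of these that are on. We require it to be increasing in the last argument. Let $\phi_i(a)$ be the probability that the root of $X(i)$ is on if each child of type $j$ is on independently with probability $a_j$. Given a set of marked particles in generation $D$, switch these on and the rest of that generation off, and apply the rule upwards. The marks \emph{activate} the tree if the root is on. They do so \emph{robustly} if this remains true after any one mark is erased.

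\begin{lemma}\label{amp}
Fix a rule, $0<\eta<1$ and $D\ge1$. Let $(a^t)_{t\in\mathbb Z}$ be a non-decreasing sequence of vectors with entries in $\{0\}\cup[\eta,1]$, constant for $t\le0$, such that $a^t\le(1-\eta)\phi(a^{t-1})$ for all $t$. Then there are properties $\ca_t$, depending only on generations $0$ to $D$, increasing in $t$ and constant for $t\le0$, such that the following hold.
\begin{enumerate}
\item[(a)] $\Pr(X(i)\in\ca_t)\ge a^t_i$ for all $i$ and $t$.
\item[(b)] If $a^{t-D}=0$, then every tree in $\ca_t$ is activated by the empty set.
\item[(c)] Call a tree \emph{defective} if, for some $t$, it lies in $\ca_t$ but is not robustly activated by the particles of generation $D$ that have property $\ca_{t-D}$. Then for every $i$,
\[
 \Pr(X(i)\text{ is defective})\le\frac2\eta\exp\Bigl(-\frac{\eta^2}2(1-\eta)^{-D}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a classical inequality from reliability theory~\cite{BEM}. If $h(y)$ is the probability of an increasing event in independent bits with means $y=(y_1,\dots,y_N)$, then
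\begin{equation}\label{bem}
 h(y^s)\le h(y)^s\qquad\text{for }s\ge1.
\end{equation}
Indeed, by induction on $N$ it suffices that $z^sA^s+(1-z^s)B^s\le(zA+(1-z)B)^s$ for $z\in[0,1]$ and $A\ge B\ge0$. This holds because $(u+(1-z)B)^s-u^s$ is at least as large at $u=zA$ as at $u=zB$.

Fix $t$ and a tree. Mark each particle of type $j$ in generation $D$ independently with probability $a_j^{t-D}$, and let $f_u$ be the probability that the particle $u$ is off. Now repeat the experiment with noise: each particle in generations $0$ to $D-1$ is independently forced to be off with probability $\eta$, and otherwise obeys the rule. Let $g_u$ be the probability that $u$ is on in the noisy experiment. We claim that for $u$ in generation $D-j$,
\begin{equation}\label{power}
 f_u\le(1-g_u)^{s_j},\qquad\text{where }s_j=(1-\eta)^{-j}.
\end{equation}
For $j=0$ there is equality. For $j\ge1$, apply \eqref{bem} to the event that the rule switches $u$ off, which is increasing in the set of children that are off. With the induction hypothesis and Bernoulli's inequality, this gives
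\[
 f_u\le\Bigl(1-\frac{g_u}{1-\eta}\Bigr)^{s_{j-1}}\le(1-g_u)^{s_j}.
\]

Write $f$ and $g$ for the values at the root, and let $\ca_t$ be the property that $g\ge\eta^2/2$. These properties are increasing in $t$ and constant for $t\le0$. By \eqref{power}, on $\ca_t$ we have
\begin{equation}\label{dexp}
 f\le\exp\bigl(-\tfrac12\eta^2(1-\eta)^{-D}\bigr).
\end{equation}
If $a^{t-D}=0$ then $f\in\{0,1\}$, so (b) follows.

For the tree $X(i)$, induction up the generations gives $\E g\ge a_i^t$. Also $g\le1-\eta$, so $a_i^t\le\eta^2/2+(1-\eta)\Pr(X(i)\in\ca_t)$. As $a_i^t$ is zero or at least $\eta$, we obtain
\begin{equation}\label{room}
 \Pr(X(i)\in\ca_t)\ge\frac{1-\eta/2}{1-\eta}\,a_i^t\ge\frac{a_i^t}{1-\eta/2},
\end{equation}
which implies (a).

For (c), note that a defective tree fails the test at the least $t\ge0$ for which it lies in $\ca_t$. Condition on generations $0$ to $D$, which determine this $t$. Mark the particles in generation $D$ that have property $\ca_{t-D}$, and then erase each mark independently with probability $\eta/2$. By \eqref{room}, particles of type $j$ end up marked independently with probability at least $a_j^{t-D}$. So the root is off with probability at most $f$. But if the tree is defective, then the root is off with probability at least $\eta/2$ over the erasures. Now (c) follows from \eqref{dexp}.
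\end{proof}

We turn to the graph. Generate $G$ from independent uniform variables $U_{ij}=U_{ji}$ on $[0,1]$, with $ij$ an edge if $U_{ij}<p_{ij}$. Call $(i,j)$ an \emph{arc} if $U_{ij}<q_{ij}$. A \emph{walk} follows arcs and never immediately returns to the vertex it has just left. The walks starting at a vertex $v$ form a tree $\cT_v$, in which the type of a walk is its last vertex. Similarly, the walks starting with an arc $e$ form a tree $\cT_e$ with root $e$. The subtree below a particle whose last arc is $e'$ is a copy of $\cT_{e'}$.

An \emph{out-tree} is a tree on a subset of $[n]$ whose edges, directed away from the root, are arcs. For a possible out-tree $T$, let $q(T)$ be the product of the corresponding entries of $Q$. Suppose that $T$ has root $w$ and height at most $r$, and let $I$ be its set of vertices at depth less than $r$. Then
\begin{equation}\label{exact}
 \Pr\bigl(\text{generations $0$ to $r$ of $X(w)$ form }T\bigr)=q(T)\prod_{u\in I}e^{-d_u}.
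\end{equation}

\begin{lemma}\label{couple}
Fix $\Delta$ and $r$. As $\max q_{ij}\to0$, generations $0$ to $r$ of $\cT_v$ and $\cT_w$ can be coupled with those of independent processes $X(v)$ and $X(w)$ so as to agree with probability $1-o(1)$, uniformly in $n$, $P$, $Q$ and $v\ne w$.
\end{lemma}

\begin{proof}
Let $q=\max q_{ij}\le1/2$. Except with probability $O(1/N)+N(N+\Delta)q$, the two processes have at most $N$ particles in these generations, all of distinct types. Fix such a pair of trees. It occurs in the graph if its own arcs are present and no arc leaves a vertex of depth less than $r$ along any other pair. Since $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$, this has probability at least $e^{-N\Delta q}$ times the probability given by \eqref{exact}. Let $N\to\infty$ slowly.
\end{proof}

Now suppose we are given a property `defective' that depends only on generations $0$ to $2D$. Call an arc $e$ defective if $\cT_e$ is. The \emph{infected} arcs form the smallest set that contains all defective arcs, and that contains $e$ whenever two distinct particles in generation $D$ of $\cT_e$ have infected last arcs.

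\begin{lemma}\label{infect}
Let $D$ be large enough in terms of $\Delta$, and let $\sigma$ be small enough in terms of $\Delta$ and $D$. Suppose that $P$ is $\sigma$-diffuse, and that each $X(i)$ is defective with probability at most $e^{-D^3}$. Then for every $v$, the probability that some arc leaving $v$ is infected is at most $e^{-D}$.
\end{lemma}

\begin{proof}
Infect the arcs one at a time, beginning with the defective ones. For each infected arc $e$ that is not defective, choose two distinct walks in generation $D$ of $\cT_e$ whose last arcs $e'$ and $e''$ were infected earlier, and put $W(e)=\{e\}\cup W(e')\cup W(e'')$. For defective $e$ put $W(e)=\{e\}$. Let $L=\lfloor\log n\rfloor\ge2$. We shall show that for every $v$ and $1\le m\le L$,
\begin{equation}\label{wit}
 \Pr\bigl(\text{some infected arc $e$ leaving $v$ has }|W(e)|=m\bigr)\le3e^{-2Dm}.
\end{equation}
This suffices. Indeed, if some $|W(e)|$ exceeds $L$, then by considering the earliest such $e$ we find an arc $e'$ with $L/2\le|W(e')|\le L$. So the probability in the lemma is at most $4e^{-2D}+4ne^{-DL}$. Since $n<e^{L+1}$, this is at most $e^{-D}$ for $D\ge5$.

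Fix $v$ and $m$. Choose an integer $K$ with $4\Delta e^{2\Delta-K+1}\le e^{-2}$, and set $M=2DK^{2D}$ and $\gamma=1/(48D)$. We first bound the probabilities of three events. There are at most $4^{r-1}$ plane trees with $r$ vertices, so the sum of $q(T)$ over all possible out-trees with root $v$ and at most $s$ vertices is at most $(4\Delta)^s$. Also, averaging over subsets of size $L$ shows that $P(R)\le\sigma|R|(|R|-1)/(L-1)$ for $|R|>L$. Hence
\begin{equation}\label{PR}
 P(R)\le2M^2\sigma m\qquad\text{whenever }|R|\le Mm.
\end{equation}

Let $\ev_1$ be the event that, for some integer $s\ge2Dm$, there is an out-tree with root $v$ and at most $s$ vertices that sends more than $(K-1)s$ arcs to vertices outside it. Given that a particular tree is present, the number $Y$ of such arcs satisfies $\E e^Y\le e^{2\Delta s}$. Thus $\Pr(\ev_1)\le\sum_{s\ge2Dm}e^{-2s}\le e^{-2Dm}$.

Let $\ev_2$ be the event that the vertex set of some out-tree with root $v$ and at most $Mm$ vertices spans at least $\gamma m$ further edges of $G$. By \eqref{PR} and Chernoff's bound, if $\sigma$ is small then
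\[
 \Pr(\ev_2)\le(4\Delta)^{Mm}\bigl(eM^2\sigma/\gamma\bigr)^{\gamma m}\le e^{-2Dm}.
\]

Let $\ev_3$ be the event that the following configuration is present.
\begin{itemize}
\item There is an out-tree $T$ with root $v$ and at most $2Dm$ vertices.
\item Each of at least $m/(12D)$ leaves $w$ of $T$ is the root of a defective out-tree $T_w$ of height at most $2D$. These trees are disjoint, and meet $T$ only in their roots.
\item The set $R$ of all vertices of these trees, including $T$, has size at most $Mm$. No arc leads out of $R$ from the set $I_w$ of vertices at depth less than $2D$ in any $T_w$.
\end{itemize}
A given configuration has probability
\[
 q(T)\prod_w\Bigl(q(T_w)\prod_{u\in I_w}\prod_{j\notin R}(1-q_{uj})\Bigr)
 \le e^{P(R)}q(T)\prod_w\Bigl(q(T_w)\prod_{u\in I_w}e^{-d_u}\Bigr).
\]
By \eqref{exact}, the last bracket has sum at most $e^{-D^3}$ over all defective $T_w$. Using \eqref{PR}, and summing over $T$ and the set of leaves, we obtain
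\[
 \Pr(\ev_3)\le e^{2M^2\sigma m}(8\Delta)^{2Dm}e^{-D^2m/12}\le e^{-2Dm}
\]
for $D$ large and $\sigma$ small.

To prove \eqref{wit}, suppose that $e$ leaves $v$, that $|W(e)|=m$, and that $\ev_1$ and $\ev_2$ fail. We show that $\ev_3$ holds. Let $H$ be the undirected graph formed by $e$ and the chosen walks of all arcs in $W(e)$. It has at most $2Dm$ vertices, and it has a spanning out-tree $T$ with root $v$. Let $x=e(H)-|H|+1$, and let $\ell$ be the number of vertices other than $v$ that have degree one in $H$. Each such vertex is the head of a defective arc, since otherwise a chosen walk would continue through it.

Let $m'$ be the number of non-defective arcs in $W(e)$, so that $m\le2m'+1$. The two walks chosen for such an arc separate at a vertex of degree at least three in $H$. So one of the first $D$ arcs of either walk has a head of degree at least three. The first such arc, together with its position, determines the arc we started from, as the earlier heads have degree two. Therefore
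\[
 m'\le D\sum_{\deg u\ge3}\deg u\le3D\sum_{\deg u\ge3}(\deg u-2)\le3D(\ell+2x-1),
\]
and so $\ell+2x\ge m/(6D)$.

Let $S$ be the set of vertices that can be reached from $H$ along at most $2D$ arcs. Since $\ev_1$ fails, $|S|\le Mm$. Extend $T$ to an out-tree $T'$ on $S$ by breadth-first search from $V(H)$. Since $\ev_2$ fails, $G[S]$ has fewer than $\gamma m$ edges outside $T'$, and in particular $x\le\gamma m$. For each of the $\ell$ vertices $w$ above, let $T_w$ consist of $w$ and its descendants in $T'$. These trees are disjoint, so at least
\[
 \ell-2\gamma m\ge m/(6D)-4\gamma m=m/(12D)
\]
of them meet no edge of $G[S]$ outside $T'$. In such a tree, every arc leaving a vertex at depth less than $2D$ ends in $S$, and hence goes to a child or to the parent. So $T_w$ is a copy of generations $0$ to $2D$ of the tree of the defective arc entering $w$. Thus $\ev_3$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
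Assume that $\eps<1$, and let $\eta=\eps/3$. Choose $\Lambda\ge1$ with $\Psi^+(\Lambda)\ge1-\eta$, and put $\Delta=\Lambda/\eta$. Take $D$ so large that Lemma~\ref{infect} applies, that the bound in Lemma~\ref{amp}(c) is at most $e^{-D^3}$, and that $e^{-D}\le\eps^2/16$. We use these lemmas twice, with different choices of $Q$ and of the rule.

For the lower bound, let $b=b(-\eps)$. Set $a_i=b_i+\eta$ if $b_i>0$, and $a_i=0$ otherwise. Let $q_{ij}=p_{ij}\min\{1,\Lambda/(Pa)_i\}$ if $a_j>0$, and $q_{ij}=0$ otherwise. Then $Qa=\min\{Pa,\Lambda\}$, and the row sums of $Q$ are at most $\Delta$. The rule is that a particle is on if at least $k-1$ of its children are on. So $\phi(a)=\Psi(Qa)\ge\Psi(Pb)-\eta$. If $a_i>0$, then
\[
 a_i=\Psi((Pb)_i)-2\eta\le\phi_i(a)-\eta\le(1-\eta)\phi_i(a).
\]
Lemma~\ref{amp}, applied to the constant sequence $a^t=a$, gives a single property $\ca$.

Call an arc $e$ \emph{good} if it is uninfected and $\cT_e\in\ca$. Such an arc is not defective, and at most one particle in generation $D$ of $\cT_e$ has an infected last arc. So $\cT_e$ is activated by the particles whose last arcs are good. Iterating, $\cT_e$ contains an infinite $(k-1)$-ary tree with root $e$. Hence, if $k$ good arcs leave $v$, the root of $\cT_v$ lies in an infinite $k$-regular subtree. The neighbours of any particle have distinct types, so the types in this subtree span a subgraph of $G$ of minimum degree at least $k$.

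Let $\ev_v^-$ be the event that at least $k$ children of the root of $\cT_v$ have property $\ca$. We have shown that if no arc leaving $v$ is infected, then $\ev_v^-$ implies $v\in C_k(G)$. In $X(v)$ the corresponding event has probability at least $\Psi^+((Qa)_v)\ge\bp_v(P,-\eps)-\eta$.

For the upper bound, let $b^t$ be the $t$th iterate of $F_\eps$ from the all-ones vector, with $b^t=b^0$ for $t<0$. Call $i$ \emph{heavy} if $\sum_jp_{ij}>\Delta$. All entries of $b^t$ are at least $\eps$, so for heavy $i$ we have $(Pb^t)_i\ge\Lambda$. Hence $b_i^t=1$ for all $t$, and $\bp_i(P,\eps)\ge1-\eta$. Obtain $Q$ from $P$ by replacing the heavy rows by zeros. The rule is now that a particle is on if its type is not heavy and at most $k-2$ of its children are off. Set $a_i^t=1-b_i^t+\eta$ if $b_i^t<1$, and $a_i^t=0$ otherwise. If $a_i^t>0$, then $i$ is not heavy, and
\[
 a_i^t=1-\Psi((Pb^{t-1})_i)-2\eta\le\phi_i(a^{t-1})-2\eta .
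\]
So Lemma~\ref{amp} applies again, giving properties $\ca_t$.

We claim that an uninfected arc $e$ with $\cT_e\in\ca_t$ is not an edge of $C_k(G)$. A particle whose last arc lies in the core either is heavy or has at least $k-1$ children whose last arcs lie in the core. So if $e$ lies in the core, then $\cT_e$ is not activated by any set of particles whose last arcs avoid the core. For $t\le D$ the claim now follows from Lemma~\ref{amp}(b). For $t>D$ it follows by induction, since $\cT_e$ is activated by the particles that have property $\ca_{t-D}$ and an uninfected last arc.

Choose $t$ so that $\Psi^+((Pb^t)_v)\le\bp_v(P,\eps)+\eta$ for all $v$. Let $\ev_v^+$ be the event that $v$ is heavy, or that at least $k$ children of the root of $\cT_v$ lack property $\ca_t$. If no arc leaving $v$ is infected, then $v\in C_k(G)$ implies $\ev_v^+$. By Lemma~\ref{amp}(a), the corresponding event in $X(v)$ has probability at most $\bp_v(P,\eps)+\eta$.

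Although $t$ depends on $P$, both $\ev_v^-$ and $\ev_v^+$ depend only on generations $0$ to $D+1$. For small $\sigma$, Lemmas~\ref{couple} and~\ref{infect} therefore give the bounds on $\Pr(v\in C_k(G))$. Moreover, in each of the two settings, Lemma~\ref{couple} and Chebyshev's inequality show that the number of $v$ for which $\ev_v^\pm$ holds is within $\eta n$ of its branching process value, except with probability $\eps/4$. By Markov's inequality, at most $\eta n$ vertices are the tail of an infected arc, except with probability $e^{-D}/\eta<\eps/4$. This gives the bounds on $c_k(G)$.
\end{proof}

\begin{corollary}\label{scale}
Fix $k\ge3$, $\Delta\ge1$ and $0<\delta<1$. If the row sums of $P=P_n$ are at most $\Delta$, and $P$ is $o(1)$-diffuse, then
\[
 \bp((1-\delta)P)-o_p(1)\le c_k(G(P))/n\le\bp((1+\delta)P)+o_p(1).
\]
\end{corollary}

\begin{proof}
It suffices to show that for $\eps\le\delta^2/(8\Delta^2)$, and any non-negative $P$ with row sums at most $\Delta$,
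\begin{equation}\label{compare}
 \bp_v(P,-\eps)\ge\bp_v((1-\delta)P)-\eps\Delta,\qquad
 \bp_v(P,\eps)\le\bp_v((1+\delta)P)+2\eps\Delta.
\end{equation}
Let $b$ be the largest solution of $b=\Psi((1-\delta)Pb)$, let $b'=(b-\eps)_+$, and write $x=(Pb)_i$. If $x\ge\eps\Delta/\delta$ then $(Pb')_i\ge(1-\delta)x$. Otherwise $b_i\le x^2/2\le\eps$, so $b'_i=0$. Thus $b'\le F_{-\eps}(b')$, which gives the first inequality.

Next let $b=b(\eps)$ and $b'=(b-2\eps)_+$, and again write $x=(Pb)_i$. If $x\ge4\eps\Delta/\delta$ then $(1+\delta)(Pb')_i\ge x$. Otherwise $\Psi(x)\le\eps$, so $b'_i=0$. Thus $b'\le\Psi((1+\delta)Pb')$, which gives the second.
\end{proof}

Write $\Gamma_p$ for the random subgraph of a graph $\Gamma$ in which each edge is kept independently with probability $p$.

\begin{corollary}\label{cube}
Fix $k\ge3$ and $\la\ne\lac$. Let $\Gamma$ have $n\to\infty$ vertices and minimum degree at least $d\to\infty$, and suppose that every set of at most $\log n$ vertices induces a subgraph of average degree $o(d)$. Then $c_k(\Gamma_{\la/d})\ge\bp(\la)n-o_p(n)$. If $\Gamma$ is $d$-regular, then $\Gamma_{\la/d}$ satisfies \eqref{psw}.
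\end{corollary}

\begin{proof}
The vector $b(\tau)$ is at least the constant vector given by the $1\times1$ matrix $(\la)$, with equality if $\Gamma$ is $d$-regular. Apply Theorem~\ref{main}, and then \eqref{compare} for that matrix.
\end{proof}

The hypothesis is automatic when $d/\log n\to\infty$. It also holds for the $d$-dimensional hypercube, in which any $m$ vertices induce average degree at most $\log_2m$.

\section{Kernels}\label{sec_kernel}

A \emph{kernel} is a symmetric, non-negative, integrable function $\ka$ on $[0,1]^2$. Write $\ka f(x)=\int\ka(x,y)f(y)\,dy$, and let $\mu$ be Lebesgue measure. We define $\bp(\ka,\tau)$ and $\bp(\ka)$ as for matrices, with integrals in place of sums. Let
\[
 \bp_*(\ka)=\sup\bigl\{\bp\bigl(c\,(\ka\wedge M)\bigr):c<1,\ M<\infty\bigr\}.
\]
The cut norm $\cut W$ is the supremum of $|\iint f(x)W(x,y)g(y)\,dx\,dy|$ over $|f|,|g|\le1$. In particular, $\|Wf\|_1\le\cut W$ whenever $|f|\le1$.

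Let $A_n=(a_{ij})$ be symmetric non-negative $n\times n$ matrices with zero diagonal. We write $A_n\to\ka$ if their step kernels have measure-preserving rearrangements $W_n$ with $\cut{W_n-\ka}\to0$. Let $G_n$ be the random graph with edge probabilities $\min\{a_{ij}/n,1\}$.

\begin{theorem}\label{kernel}
Let $k\ge2$, and let $\ka$ be a kernel.
\begin{enumerate}
\item[(i)] If $A_n\to\ka$, then $\bp_*(\ka)-o_p(1)\le c_k(G_n)/n\le\bp(\ka)+o_p(1)$.
\item[(ii)] The following are equivalent:
 \begin{enumerate}
 \item[(a)] $\bp_*(\ka)=\bp(\ka)$;
 \item[(b)] $c_k(G_n)=\bp(\ka)n+o_p(n)$ whenever $A_n\to\ka$;
 \item[(c)] $\bp(\ka_m)\to\bp(\ka)$ whenever kernels $\ka_m$ increase to $\ka$ almost everywhere.
 \end{enumerate}
\item[(iii)] If $\ka\in L^2$, then $\bp_*(\ka)=\lim_{c\uparrow1}\bp(c\ka)$.
\end{enumerate}
\end{theorem}

Let us compare this with \cite{R}. In the model used there, the matrices of kernel values converge to $\ka$ in probability in the cut metric, once $\ka$ is transferred to $[0,1]$; see \cite[Lemma~1.6]{BJRcut}. The continuity hypothesis of \cite{R} asks that $\bp(c_m\ka_m)\to\bp(\ka)$ for some finite-type kernels $\ka_m\le\ka$ and constants $c_m<1$. This implies (a), so the theorem of \cite{R} holds without its path condition. Conversely, (c) implies that hypothesis, since the kernels in that model are increasing limits of finite-type kernels~\cite[Lemma~7.3]{BJR}. (Our proof that (a) implies (c) works on any probability space, after taking a product with $[0,1]$ to remove atoms.) Parts (i) and (iii) contain the main theorem of \cite{BCZ}, in which the $a_{ij}$ are uniformly bounded.

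\begin{lemma}\label{lsc}
For every kernel $\ka$ and $\theta>0$ there is an $\eps>0$ such that $\liminf\bp(W_n,-\eps)\ge\bp_*(\ka)-\theta$ for all kernels $W_n$ with $\cut{W_n-\ka}\to0$.
\end{lemma}

\begin{proof}
Choose $0<c<1$ and $\ka'=\ka\wedge M$ with $\bp(c\ka')\ge\bp_*(\ka)-\theta/2$. Multiplication by a fixed step function preserves convergence in the cut norm. So, approximating $\ka'/\ka$ by symmetric step functions with values in $[0,1]$, we find kernels $W_n'\le W_n$ with $\cut{W_n'-\ka'}\to0$.

Let $b$ be the largest solution of $b=\Psi(c\ka'b)$. Choose $0<\zeta\le\theta/2$ with $M\mu\{0<b<\zeta\}\le(1-c)/2$. Put $f=b1_{\{b\ge\zeta\}}$ and $\gamma=(1-c)\zeta/6$. Since $\ka'b\ge b$, we have $\ka'f\ge c\ka'b+3\gamma$ wherever $f>0$.

Let $B_0=\{|W_n'f-\ka'f|>\gamma\}$, a set of measure $o(1)$. Define
\[
 B_{j+1}=B_j\cup\{W_n'1_{B_j}>\gamma\},\qquad B_\infty=\bigcup_jB_j.
\]
We claim that $\mu(B_\infty)\to0$. Fix $0<\alpha<\gamma/(2M)$. If $n$ is large and $\mu(B_\infty)>\alpha$, choose a set $B$ of measure $\alpha$ with $B_j\subset B\subset B_{j+1}$ for some $j$. Then
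\[
 \gamma\alpha/2\le\iint_{B\times B}W_n'\le M\alpha^2+o(1),
\]
a contradiction.

Let $f_n$ equal $f$ off $B_\infty$, and zero on $B_\infty$. Wherever $f_n>0$ we have $W_nf_n\ge c\ka'b+\gamma$. Choose $\eps>0$ with $\Psi(y+\gamma)\ge\Psi(y)+\eps$ for $0\le y\le M$. Then $f_n\le(\Psi(W_nf_n)-\eps)_+$, so
\[
 \bp(W_n,-\eps)\ge\int_{\{f_n>0\}}\Psi^+(c\ka'b)\ge\bp(c\ka')-\zeta-\mu(B_\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
(i) Fix $0<\sigma<1$. Take a maximal family of disjoint sets $S\subset[n]$ with $|S|\le\log n$ and $A_n(S)/n>\sigma|S|$, and let $Z$ be their union. Let $U\subset[0,1]^2$ correspond to the union of the sets $S\times S$, so $U$ has measure at most $(\log n)/n$. Give the sets $S$ independent random signs, and let $g$ be the resulting function, with $g=0$ off $Z$. Then $1_U(x,y)=\E g(x)g(y)$, so
\[
 \sigma|Z|/n\le\iint_UW_n\le\iint_U\ka+\cut{W_n-\ka}\to0.
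\]
Since $W_n1\to\ka1$ in $L^1$, the rows indexed by $Z$ have total sum $o(n^2)$. Replacing the rows and columns indexed by $Z$ by zeros therefore preserves convergence to $\ka$, and leaves a $\sigma$-diffuse matrix of edge probabilities. The lower bound now follows from Lemma~\ref{lsc} and Theorem~\ref{main}.

For the upper bound, call $i$ heavy if $\sum_ja_{ij}>\Delta n$ or $\max_ja_{ij}>\sigma n$. Every pair with $a_{ij}>\sigma n$ meets $Z$, so only $o(n)$ vertices satisfy the second condition. Let $\Delta\to\infty$ and then $\sigma\to0$, both slowly. The heavy vertices then correspond to a set $H_n\subset[0,1]$ of measure $o(1)$. Let $Q$ be $A_n/n$ with the heavy rows replaced by zeros.

If $v$ is in the core, then it is heavy or has $k$ children in $\cT_v$, each of which is heavy or has $k-1$ children, and so on. Stopping at a fixed depth $t+1$, Lemma~\ref{couple} and Chebyshev's inequality give
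\[
 c_k(G_n)/n\le\mu(H_n)+\int\Psi^+(W_ng_t)+o_p(1),
\]
where $g_0=1$ and $g_{s+1}=\max\{1_{H_n},\Psi(W_ng_s)\}$. If $f_n\to f$ in $L^1$ with $0\le f_n\le1$, then $W_nf_n\to\ka f$ in $L^1$. So $g_t$ converges to the $t$th iterate of $f\mapsto\Psi(\ka f)$ from $1$. Letting $t\to\infty$ gives the bound $\bp(\ka)$.

(ii) By (i) and Lemma~\ref{lsc}, (a) implies both (b) and (c). Let $\ka_m=(1-1/m)(\ka\wedge m)$. Applying (c) to this sequence gives (a). Finally, for each $m$ take matrices converging to $\ka_m$. By (i), a suitable diagonal sequence converges to $\ka$ and satisfies $c_k(G_n)/n\le\bp_*(\ka)+o_p(1)$. So (b) implies (a).

(iii) Clearly $\bp_*(\ka)\le\lim_{c\uparrow1}\bp(c\ka)$. Fix $0<c<c'<1$, and define $\gamma$ by $c'(1-2\gamma)=c$. Let $b$ be the largest solution of $b=\Psi(c\ka b)$, and let $\ka'=\ka\wedge M$. Working inside $\{b>0\}$, put
\[
 B_0=\{(\ka-\ka')b>\gamma\ka b\},\qquad B_{j+1}=B_j\cup\{\ka(b1_{B_j})>\gamma\ka b\},
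\]
and let $B_\infty$ be the union of these sets. As $M\to\infty$ we have $\mu(B_0)\to0$. Suppose that $\int_{B_\infty}b^2>2\int_{B_0}b^2$, and choose $B$ between consecutive sets $B_j$ with $\int_Bb^2=2\int_{B_0}b^2>0$. Since $\ka b\ge b$,
\[
 \frac\gamma2\int_Bb^2\le\iint_{B\times B}b(x)\ka(x,y)b(y)\,dx\,dy\le\|\ka1_{B\times B}\|_2\int_Bb^2.
\]
For large $M$ this is impossible, because $\mu(B)\to0$. Hence $\mu(B_\infty)\to0$.

Let $f$ equal $b$ off $B_\infty$, and zero on $B_\infty$. Then $c'\ka'f\ge c\ka b$ wherever $f>0$. So $f\le\Psi(c'\ka'f)$, and $\bp(c'\ka')\ge\bp(c\ka)-\mu(B_\infty)$. Let $M\to\infty$.
\end{proof}

\section{The limits of the branching process}\label{sec_fail}

From now on $k\ge3$. Recall from \cite{PSW} that $\lac=\min_{x>0}x/\Psi(x)$. Since $x\Psi'(x)=(k-1)(\Psi^+)'(x)$, we have
\begin{equation}\label{area}
 \int_0^{\Psi(x)}\Psi^{-1}(y)\,dy=(k-1)\Psi^+(x).
\end{equation}
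Define
\[
 \las=\min_{x>0}\frac{2(k-1)\Psi^+(x)}{\Psi(x)^2}=\min_{0<z<1}\frac2{z^2}\int_0^z\Psi^{-1}(y)\,dy.
\]
The minimum is attained, as the first ratio tends to infinity as $x\to0$, and to $2(k-1)$ from below as $x\to\infty$. We have $\Psi^{-1}(y)\ge\lac y$, strictly so for small $y$, and hence $\las>\lac$. For $k=3$ the two values are $\lac\approx3.351$ and $\las\approx3.588$.

At $\las$ the $k$-core of $G(n,\la/n)$ reaches average degree $2(k-1)$. This is also the threshold for the existence of an orientation with all in-degrees at most $k-1$; see \cite{CSW,FR}.

\subsection{A travelling front}

Below $\las$, a region without a core can invade its surroundings. This is the threshold saturation phenomenon of spatially coupled codes~\cite{KRU}; for cores see Hassani, Macris and Urbanke~\cite{HMU} and Walzer~\cite{W}. The next lemma is a version of the known potential argument (compare~\cite{YJNP}), which we prove in the form we need. Given $w\ge1$ and a sequence $(b_j)_{j\in\mathbb Z}$, let $\bar b_j$ be the average of $b_i$ over $0<|i-j|\le w$.

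\begin{lemma}\label{front}
Suppose that $\la(1+1/(2w))<\las$. There is a constant $C_0$, and for each $\theta>0$ an integer $R$, with the following property. Let $b\in[0,1]^{\mathbb Z}$ vanish for all sufficiently negative $j$, and satisfy $b_j\le\Psi(\la\bar b_j)+\theta$ for all $j\le J$. Then $b_j\le C_0\theta$ for all $j\le J-R$.
\end{lemma}

\begin{proof}
The increasing sequence $c_j=\max_{i\le j}b_i$ satisfies the same inequalities. With $R=w\lceil\la/\theta\rceil$, there is a $j_0\in[J-R,J]$ such that $c_{j_0+w}-c_{j_0}\le\theta/\la$. Put $z=c_{j_0}$, and replace $c_j$ by $z$ for all $j>j_0$. Then $c_j\le\Psi(\la\bar c_j)+2\theta$ for every $j\in\mathbb Z$.

Let $\delta_j=c_j-c_{j-1}$, and let $Y$ be uniform on $\{\pm1,\dots,\pm w\}$. Then $\bar c_j=\sum_i\delta_i\Pr(Y\ge i-j)$. Symmetrizing in $i$ and $j$ gives
\[
 \sum_j\delta_j\bar c_j\le\Bigl(1+\frac1{2w}\Bigr)\frac{z^2}2.
\]
On the other hand,
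\[
 \la\sum_j\delta_j\bar c_j\ge\sum_j\delta_j\Psi^{-1}\bigl((c_j-2\theta)_+\bigr)
 \ge\int_0^{(z-2\theta)_+}\Psi^{-1}(y)\,dy\ge\frac{\las}2(z-2\theta)_+^2.
\]
So $z-2\theta\le\rho z$, where $\rho^2=\la(1+1/(2w))/\las<1$. Take $C_0=2/(1-\rho)$.
\end{proof}

Our first application shows that the hypothesis $\ka\in L^2$ in Theorem~\ref{kernel}(iii) cannot be dropped.

\begin{theorem}\label{badkernel}
There is an irreducible kernel $\ka$, with $\ka1$ bounded, such that $\bp_*(\la\ka)=0<\bp(\la\ka)$ for all $\la$ in a non-empty open interval.
\end{theorem}

\begin{proof}
Divide $[0,1]$ into intervals indexed by $j\in\mathbb Z$, with lengths $\mu_j$ proportional to $r^{|j|}$, where $r<1$. On the product of intervals $i$ and $j$, let $\ka=1/(2w\max\{\mu_i,\mu_j\})$ if $0<|i-j|\le w$, and let $\ka=0$ otherwise. Each non-zero $\ka(i,j)\mu_j$ lies between $r^w/(2w)$ and $1/(2w)$. Choose $w$ and then $r$ so that there is an interval of $\la$ with $\lac<r^w\la$ and $\la(1+1/(2w))<\las$. For such $\la$ we have $\bp(\la\ka)\ge\bp(r^w\la)>0$.

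Let $b$ be the largest fixed point for the kernel $(\la\ka)\wedge M$. Then $b_j\le\Psi(\la\bar b_j)$ for all $j$, and $b_j\to0$ as $j\to-\infty$ because $\mu_j\to0$. Given $\theta>0$, replace $b_j$ by zero for all sufficiently negative $j$. Lemma~\ref{front} then applies with any $J$, and gives $b\le C_0\theta$. Hence $b=0$.
\end{proof}

The monotone function $\la\mapsto\bp(\la\ka)$ has only countably many jumps. So continuity under scaling, which suffices for $\ka\in L^2$, does not imply the branching process formula for general kernels.

\subsection{Case study: regular graphs}

Some local parameters of percolated regular graphs, such as the matching number~\cite{DKL}, are asymptotically independent of the host graph. For the $k$-core the answer depends on $\la$.

\begin{theorem}\label{regular}
Fix $k\ge3$. In each part, $\Gamma$ denotes a sequence of $d$-regular graphs on $n$ vertices with $d\to\infty$, and $G=\Gamma_{\la/d}$.
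\begin{enumerate}
\item[(i)] For every $0<\la<\las$ there is a sequence $\Gamma$ with $c_k(G)=o_p(n)$.
\item[(ii)] If $\la<\lac$ or $\la>\las$, then \eqref{psw} holds for every sequence $\Gamma$.
\item[(iii)] For all $A,\theta>0$ there are $\la>\lac$ and a sequence $\Gamma$ with $d\ge A\log n$ such that $\limsup\E c_k(G)/n\le\theta$.
\end{enumerate}
\end{theorem}

In (iii), take $\theta<\bp(\lac)$. Any set of $o(\log n)$ vertices of $\Gamma$ induces average degree $o(d)$, yet \eqref{psw} fails. So $\log n$ cannot be replaced by any $o(\log n)$ in Theorem~\ref{main} or Corollary~\ref{cube}.

The construction for (i) places path-like gadgets on a digraph with in- and out-degrees two. This design was used by Bukh, Krivelevich and Narayanan~\cite{BKN} to make the cores of $\Gamma_{1/2}$ small, when the order of the core is proportional to $d$. In (ii) we use the local limit to pass from a graph with a small core to all graphs with the same limit, as Dietzfelbinger and Walzer~\cite{DW} do for hypergraphs.

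\begin{proof}[Proof of (i)]
Choose $w$ and $C_0$ as in Lemma~\ref{front}. Let $\theta>0$ be small, let $\xi=\theta^2$, and let $R$ be given by the lemma for $2\theta$. It suffices to construct graphs of arbitrarily large degree with $\E c_k(G)=O(\theta n)$, where the constant does not depend on $\theta$.

A \emph{gadget} has levels $V_j$, $|j|\le J$, with $|V_j|=h(\Lambda+J-|j|)$. Whenever $0<|i-j|\le w$, join $V_i$ and $V_j$ by a bipartite graph that has degree $h$ on the smaller side, and whose degrees on the other side differ by at most one.

Take a digraph with all in- and out-degrees two whose underlying graph has large girth, and place a gadget at each node. A vertex of $V_j$ is missing $h$ neighbours for each $i$ with $|i-j|\le w$ and $|i|>J$. Supply the neighbours missing at the left end from the level $V_0$ of one in-neighbour, and those missing at the right end from the level $V_0$ of the other. Spread these edges as evenly as possible over $V_0$.

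Take $h$ and $\Lambda$ large, and then $J$ large. The end levels are then tiny compared with $V_0$, so all degrees are as close to $2wh$ as we like, in ratio. Make the graph $d_0$-regular, with $d_0\ge2wh$, by repeatedly taking two copies and joining the two copies of each vertex of degree less than $d_0$. We may arrange that each vertex has at most $\xi d_0$ neighbours other than those in its gadget and those supplied to it. We may also assume that $J\ge2w+R$, and that the levels with $j>J-w-R$ form at most a $\theta$ fraction of a gadget. Finally, obtain $\Gamma$ by replacing each vertex by a \emph{cell} of $s$ vertices and each edge by a complete bipartite graph, so that $d=d_0s$. We shall let $s\to\infty$, and choose the girth last.

Let $U_r(g)$ be the union of the gadgets from which the gadget $g$ can be reached along at most $r$ arcs of the digraph. Run the deletion process in $G$, allowing only vertices of $U_r(g)$ to be deleted, and let $Y_r(g)$ be what remains of $g$. This set contains all core vertices of $g$, and depends only on the edges meeting $U_r(g)$. For an arc from $g'$ to $g$, let $\cG_r(g',g)$ be the event that in each cell of $g$ at most $\theta s$ vertices have a neighbour in $Y_r(g')$.

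Suppose that $g'$ supplies the left end of $g$, say. Condition on the edges meeting $U_r(g')$, and suppose that $\cG_r(g',g)$ holds. If the girth is large, the only edges at $g$ that have been revealed are those to $g'$. We obtain a superset of $Y_{r+1}(g)$ by discarding $g'$, and running the deletion process with two kinds of vertices protected: those outside $g$, and those with a neighbour in $Y_r(g')$.

This process involves a bounded number of cells. By Lemma~\ref{couple} and Chebyshev's inequality, any fixed number of its rounds is described, as $s\to\infty$, by the branching process. Thus the probability that a vertex of a cell $x$ survives, even when given one extra neighbour, is bounded by the corresponding iterate of
\[
 b_x=\min\Bigl\{1,\ \theta1_{\{x\text{ is adjacent to }g'\}}+\Psi\Bigl(\frac\la{d_0}\sum_{y\sim x}b_y\Bigr)\Bigr\},
\]
up to $o(1)$. Here $b_y=0$ for cells of $g'$, and $b_y=1$ for all other cells outside $g$. Take the largest solution. Let $b_j$ be its maximum over the cells of $V_j$, with $b_j=0$ for $j<-J$. For $j\le J-w$,
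\[
 b_j\le\theta+\Psi(\la\bar b_j+\la\xi)\le\Psi(\la\bar b_j)+2\theta.
\]
So $b_j\le2C_0\theta$ for $j\le J-w-R$. No cell of $V_0$ is adjacent to $g'$, so
\[
 b_0\le\Psi(2C_0\la\theta+\la\xi)=O(\theta^2)<\theta/(2\la).
\]
A vertex of another gadget has on average at most $\la$ neighbours in $V_0$. Hence, with conditional probability $1-o(1)$, uniformly in $r$ and in the conditioning:
\begin{itemize}
\item $Y_{r+1}(g)$ contains an $O(\theta)$ fraction of the vertices of $g$, and
\item $\cG_{r+1}(g,g^+)$ holds for both out-neighbours $g^+$ of $g$.
\end{itemize}

The event $\cG_0(g',g)$ holds if $G$ has no edge between $g'$ and $g$. So it has probability at least some $\pi_0>0$ that does not depend on the girth. If the girth is large, the events $\cG_r$ for the two arcs entering $g$ are independent, and either one suffices for the conclusions above. So the events $\cG_r$ have probability at least $\pi_r$, where
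\[
 \pi_{r+1}=(1-\delta_s)(2\pi_r-\pi_r^2)
\]
for some $\delta_s\to0$. For fixed $s$, this sequence tends to $1-O(\delta_s)$. Choosing $r$ large, and then the girth, gives $\E c_k(G)=O(\theta n)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $G_u=\Gamma_{u/d}$. By Lemma~\ref{couple}, $G_u$ converges locally in probability to the Poisson Galton--Watson tree with mean $u$. Let $C^t(G_u)$ be the graph left after $t$ rounds of deleting all vertices of degree less than $k$. As $n\to\infty$ and then $t\to\infty$, its numbers of vertices and edges, divided by $n$, tend to $\bp(u)$ and $u\beta(u)^2/2$. This settles the case $\la<\lac$, and gives the upper bound in general.

Let $\Phi(G)=\max_S\bigl(e(S)-(k-1)|S|\bigr)$, over all sets $S$ of vertices, including the empty set. A minimal maximizing set induces minimum degree at least $k$. So $\Phi(G)\le e(C_k(G))$, and deleting an edge outside the core does not change $\Phi$. Deleting any edge lowers $\Phi$ by at most one, so
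\begin{equation}\label{russo}
 u\frac{d}{du}\E\Phi(G_u)=\E\sum_{e\in G_u}\bigl(\Phi(G_u)-\Phi(G_u-e)\bigr)\le\E e(C_k(G_u)).
\end{equation}

By Hall's theorem, $e(G)-\Phi(G)$ is the matching number of the bipartite graph that joins each edge of $G$ to $k-1$ copies of each of its endpoints. Bordenave, Lelarge and Salez~\cite[Theorem~1]{BLS} proved that if finite graphs have a local weak limit, then their matching numbers per vertex converge to a value depending only on that limit. Applying this along almost surely convergent subsequences, we see that $\E\Phi(G_u)/n$ tends to a limit $\varphi(u)$ that does not depend on $\Gamma$. By (i), $\varphi(u)=0$ for $u<\las$.

Let $I_u(z)=uz^2/2-\int_0^z\Psi^{-1}(y)\,dy$. Taking $S=V(C^t(G_u))$ and using \eqref{area}, we obtain
\[
 \varphi(u)\ge u\beta(u)^2/2-(k-1)\bp(u)=I_u(\beta(u)).
\]
The derivative $I_u'(z)=uz-\Psi^{-1}(z)$ is negative near $0$ and near $1$. It has at most two zeros in $(0,1)$, since $\Psi''$ has only one positive zero. So any positive local maximum of $I_u$ is at the largest zero, namely $\beta(u)$. It follows that $I_u(\beta(u))=\max_zI_u(z)$ for $u\ge\las$. This maximum vanishes at $u=\las$, and is a convex function of $u$ with derivative $\beta(u)^2/2$. Hence
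\[
 \varphi(\la)\ge\int_{\las}^\la\frac{\beta(u)^2}2\,du\qquad\text{for }\la>\las.
\]

Put $e_n(u)=\E e(C_k(G_u))/n$, so that $e_n(u)\le u/2$ and $\limsup e_n(u)\le u\beta(u)^2/2$. Integrate \eqref{russo} from just below $\las$ up to $\la$, and use these upper bounds for $u\le\la'$, where $\las<\la'<\la$. This gives
\[
 \liminf_{n\to\infty}\int_{\la'}^\la\frac{e_n(u)}u\,du\ge\int_{\la'}^\la\frac{\beta(u)^2}2\,du.
\]
Since $e_n$ is increasing, letting $\la'\uparrow\la$ shows that $e_n(\la)\to\la\beta(\la)^2/2$. So the expected number of edges of $C^t(G)$ outside the core, divided by $n$, tends to zero as $n\to\infty$ and then $t\to\infty$. Each vertex of $C^{t+1}(G)$ outside the core meets at least $k$ of these edges, and \eqref{psw} follows.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\la_1\in(\lac,\las)$, and choose $w$ and $C_0$ as in Lemma~\ref{front} for $\la_1$. Arrange $N=\lfloor e^{\alpha s}\rfloor$ cells of $s$ vertices around a cycle, and join two distinct cells completely if they are within distance $w$. The resulting graph $\Gamma$ has degree $d=2ws$, and $d/\log n\to2w/\alpha$ as $s\to\infty$.

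Let $K$ be a union of $w$ consecutive cells, and let $P$ be the matrix of $G-K$, where $\la\le\la_1$. Extend the fixed point $b(\eps)$ of $P$ by zeros to a sequence indexed by $\mathbb Z$. By Lemma~\ref{front}, $b(\eps)\le C_0\eps$. Choose $\eps$ with $(\la_1C_0+1)\eps\le\theta$. Then choose $\alpha$ so small that, for large $s$, we have $d\ge A\log n$ and Theorem~\ref{main} applies to $P$. Thus, for every $\la\le\la_1$,
\begin{equation}\label{cutring}
 \E c_k(G-K)\le\theta n.
\end{equation}

We now show that if $\la=(1+\xi)\lac$ with $\xi$ small, then some such $K$ is likely to miss the core. Call a vertex $v$ \emph{supported} if its tree $\cT_v$ of non-backtracking walks in $G$ contains a $(k-1)$-ary tree of height $t$ at the root. All core vertices are supported. Let $\cN_K$ be the event that no vertex of $K$ is supported, and let $\cN_K'$ be the event that at most $\rho d$ edges meet a supported vertex of $K$. Both events depend only on the edges inside the $(2t+1)w$ cells centred on $K$, of which $\Gamma$ has at most $td^2$.

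Let $p=\la/d$, and let $\Pr'$ refer to the edge probability $p'=(1-\xi)\lac/d$. Since $\Psi(\lac y)\le y$, Lemma~\ref{couple} gives $\Pr'(v\text{ is supported})\le(1-\xi)^t+o(1)$. Take $t=\lceil B/\xi\rceil$, where $B$ is large in terms of $\rho$. The degrees have bounded second moments, so the Cauchy--Schwarz and Markov inequalities give $\Pr'(\cN_K')\ge1/2$. Applying Cauchy--Schwarz to the likelihood ratio,
\[
 \frac14\le\Pr(\cN_K')\Bigl(1+\frac{(p-p')^2}{p(1-p)}\Bigr)^{td^2}
 \le\Pr(\cN_K')\,e^{8\lac(B+1)\xi d}.
\]
Every graph in $\cN_K'$ is obtained from one in $\cN_K$ by adding at most $\rho d$ of the at most $d^2/2$ edges of $\Gamma$ that meet $K$. Therefore
\[
 \Pr(\cN_K')\le\Pr(\cN_K)\sum_{j\le\rho d}\frac{(\la_1d)^j}{j!}\le\Pr(\cN_K)\,(e\la_1/\rho)^{\rho d}.
\]
Choosing $\rho$ small, and then $\xi$ small, we obtain $\Pr(\cN_K)\ge e^{-\alpha s/2}$ for large $s$.

Take $\lfloor N/((2t+1)w)\rfloor$ sets $K$ whose surrounding cells are disjoint, and let $Z$ count those for which $\cN_K$ holds. Then $Z$ is binomial and $\E Z\to\infty$. The event $\cN_K$ is decreasing, and on it $c_k(G)=c_k(G-K)$, which is an increasing function of $G$. By Harris's inequality and \eqref{cutring},
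\[
 \E\bigl(Z\,c_k(G)\bigr)\le\theta n\,\E Z.
\]
Since $Z/\E Z\to1$ in $L^1$, the result follows.
\end{proof}

Two questions remain. The first is whether \eqref{psw} holds for all regular graphs at $\la=\las$. The second concerns a fixed $\la$ between $\lac$ and $\las$. Theorem~\ref{main} shows that $d\ge A(\la)\log n$ suffices to bring the core within any prescribed fraction of $\bp(\la)n$, and Theorem~\ref{regular}(iii) shows that $A(\la)$ must tend to infinity as $\la\downarrow\lac$. It would be interesting to find the best constant.

\end{document}
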